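\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{booktabs,tabularx,array}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bN}{\bm N}
\newcommand{\tp}{\mathsf T}
\newcommand{\Span}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
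\numberwithin{equation}{section}
\setlist{leftmargin=2em,itemsep=0.25em,topsep=0.35em}

\title{Conservation laws of the continuous resonant equation:
a dominant channel and nonintegrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the analytic conservation laws of the continuous resonant
equation, which is the weakly nonlinear limit of the two-dimensional cubic
Schr\"odinger equation both in a large box and in an isotropic harmonic trap.
On every harmonic Sobolev space, each continuous polynomial first integral
belongs to
\[
 \C[H,Q_1,\dots,Q_9],
\]
where \(H\) is the Hamiltonian and the \(Q_a\) are the quadratic charges of
the Schr\"odinger group.  No bound on the degree, no symmetry, and no
locality is assumed.  Every first integral that is analytic near the origin
is therefore a function of these ten quantities; on \(L^2\), it is a function
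of the mass and the Hamiltonian alone.  The same classification holds for the
cubic lowest Landau level equation, with four quadratic charges.
Consequently neither equation has a hierarchy of analytic conserved
quantities.  The proof couples an arbitrary state to two distant stationary
modes.  One four-wave channel then dominates all other contributions to the
relevant part of the conservation identity, and a solvability condition of
Zakharov--Schulman type on that channel determines the gradient of the
integral.
\end{abstract}

\section{Introduction and main results}

Weakly nonlinear waves in a confined geometry are governed by their resonant
interactions.  For the cubic Schr\"odinger equation in a large
two-dimensional box, Faou, Germain, and Hani \cite{FGH} showed that these
interactions lead to the continuous resonant (CR) equation.  Up to a constant
factor, it is the Hamiltonian flow on \(L^2(\R^2)\) of
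\begin{equation}
 \int_\R\int_{\R^2}\bigl|e^{\ii s\Delta}g\bigr|^4\dd y\dd s .
 \label{eq:Strichartz}
\end{equation}
The same flow is the resonant system of the Gross--Pitaevskii equation in an
isotropic harmonic trap \cite{GHT}.  Its restriction to the Bargmann--Fock
space is the cubic lowest Landau level (LLL) equation, a model for rapidly
rotating condensates \cite{ABN,GGT}.

Both equations have much more structure than a typical Hamiltonian flow.
The CR equation commutes with the Fourier transform and has nine quadratic
conserved quantities, and every special Hermite function is a stationary
wave.  There are invariant manifolds on which the motion is explicit and the
mode amplitudes return periodically \cite{BBCE,BBE}.  Some of these features
are shared by the cubic Szeg\H o equation, which has a Lax pair and
infinitely many independent polynomial integrals \cite{GG}.  Whether the CR
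and LLL equations have such a hierarchy, or any further analytic conservation
law, has remained undecided.

We prove that they do not.  The method shares a general idea with the study of Hamiltonian
Dysthe equations by Sutherland and Yim \cite{SY}.  They let a resonant
configuration degenerate until one family of contractions outweighs all the
others, so that no cancellation is possible.  They then apply the
Zakharov--Schulman condition \cite{ZS80,ZS88}, by which the symbol of a
conserved quantity is additive across any collision with nonzero coefficient.
We use loosely analogous steps for equations that have no linear part, and for integrals
of every degree.

\subsection{Classification of first integrals}

Let \(H\) be the Hamiltonian.  Let \(Q_1,\dots,Q_9\) be the mass, the two
momenta, the two position moments, the angular momentum, the kinetic energy,
the variance, and the generator of dilations.  Theorem~\ref{thm:main} states
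that every continuous polynomial first integral of the CR equation satisfies
\begin{equation}
 I\in\C[H,Q_1,\dots,Q_9].
 \label{eq:intro-main}
\end{equation}
The polynomial may use any finite number of derivatives and weights, and its
kernel may be an arbitrary tempered distribution.  For the LLL equation the
generators are the Hamiltonian, the mass, the angular momentum, and the two
components of the magnetic momentum.

Because the vector field is homogeneous, each Taylor term of a smooth first
integral is again conserved.  Hence \eqref{eq:intro-main} classifies all
integrals that are analytic near the origin.  Corollary~\ref{cor:L2} treats
integrals on \(L^2\), and Corollary~\ref{cor:GP} gives the resulting
obstruction for the trapped Gross--Pitaevskii equation.

\subsection{The dominant channel}

The Zakharov--Schulman argument needs frequencies, and here these must be
produced by the nonlinearity.  We add to an arbitrary low-mode state two
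special Hermite modes with large indices \(\bN\) and \(2\bN\).  Each rotates
at a frequency proportional to its action.  Together they force the ground
mode through the quartet
\begin{equation}
 (\bN,\bN)\longrightarrow(2\bN,0).
 \label{eq:channel}
\end{equation}
The coefficient of this quartet is exponentially small.  We show, however,
that every competing contribution is smaller by a further exponential factor.

The remaining identity is a homological equation whose divisor depends
linearly on the two added actions.  Its solution is polynomial in those
actions, so the source must vanish at resonance.  This condition expresses
the gradient of \(I\) through integrals of lower degree and time derivatives
of the state.  An additivity argument leaves only the known symmetries, and
induction on the degree gives \eqref{eq:intro-main}.

\subsection{Relation to earlier integrability tests and organization}

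The known conservation laws are given in \cite{FGH,GHT,GGT}.  The closest
earlier evidence on their completeness is numerical.  Evnin and Piensuk
\cite{EP} studied the level statistics of quantized resonant systems.  Craps,
De Clerck, Evnin, and Khetrapal \cite{CDEK} observed Wigner--Dyson statistics
for the quantized CR system once the known symmetries are removed.  We know
of no earlier proof that excludes a hierarchy for either classical equation.
For other models, absence of conserved quantities has been studied in quantum
spin chains \cite{Shiraishi} and in harmonically confined rods \cite{SDM}.

The result of \cite{SY} restricts the quadratic leading symbol of a conserved
functional whose higher kernels are assumed regular.  Here there is no
dispersion relation, the required control of the higher coefficients is
proved in Lemma~\ref{lem:charged}, and the whole integral is determined.
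Three further ingredients are classical.  Varying an action in order to reach
a resonance is Poincar\'e's method; see \cite{Kozlov}.  Lowering the degree of
a symmetry by commutators with translations is a device of Coleman and
Mandula \cite{CM}.  The field used to discard exponentially small errors is a
variant of Robinson's field of asymptotic numbers \cite{LR}.

Section~\ref{sec:setting} fixes the representation and states the theorem.
Sections~\ref{sec:clusters} and~\ref{sec:ZS} isolate the channel
\eqref{eq:channel} and derive the solvability condition.
Section~\ref{sec:symbols} classifies the additive symbols, and
Section~\ref{sec:proof} completes the induction.  The estimates for the
quartic kernel are proved in Appendix~\ref{app:kernel}.

\subsection{Notation guide}

The recurring symbols are listed in Table~\ref{tab:notation}.
\begin{table}[htbp]
\centering
\small
\begin{tabularx}{\textwidth}{@{}p{0.24\textwidth}Y@{}}
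\toprule
Symbol & Meaning\\
\midrule
\(n=(n^+,n^-)\in\Gamma\) & Index of a special Hermite mode, with amplitude \(c_n\)\\
\(T\), \(\Pi\) & Quartic kernel and the projection that it represents\\
\(X\), \(D=\partial_\tau+X\) & Derivative along the flow, without and with explicit time\\
\(\fg\), \(Q_L\), \(\delta_L\) & Symmetry algebra, its charges, and their vector fields\\
\(\F\), \(\cA\) & Field of asymptotic numbers; polynomials over \(\F\) in \(H\) and the charges\\
\(\bN=(N,M)\) & Spacing between clusters of modes\\
\(v_{x,j}\), \(b_x\), \(J_x\), \(\Omega_x\) & Amplitudes in cluster \(x\); its central amplitude, action, and frequency\\
\(\mu_j\), \(\nu_j\) & Coefficients of the linearization at a single mode\\
\(\eps\) & Coefficient of the channel \eqref{eq:channel}\\
\bottomrule
\end{tabularx}
\caption{Recurring notation.}
\label{tab:notation}
\end{table}

\section{Hamiltonian and Hermite representation}
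\label{sec:setting}

\subsection{Basis and quartic kernel}

Let \(\Pi\) be the orthogonal projection of \(L^2(\R^2\times\R^2)\) onto the
functions that are invariant when the two points are rotated about their
midpoint.  Hundertmark and Zharnitsky \cite{HZ} showed that
\eqref{eq:Strichartz} is a positive constant multiple of
\(\langle g\otimes g,\Pi(g\otimes g)\rangle\).  After rescaling time we take
\(H=\frac12\langle g\otimes g,\Pi(g\otimes g)\rangle\).

In the Bargmann representation the special Hermite functions are
\[
 e_n=\frac{z_+^{n^+}z_-^{n^-}}{\sqrt{n^+!\,n^-!}},
 \qquad n\in\mathbb Z_{\ge0}^2,\qquad |n|=n^++n^-,
\]
and a rotation of the plane multiplies \(z_\pm\) by \(e^{\pm\ii\theta}\).  For
two copies \(z,z'\) of these variables put
\[
 s=\frac{z+z'}{\sqrt2},\qquad d=\frac{z-z'}{\sqrt2}.
\]
Then \(\Pi\) keeps the monomials in \((s,d)\) that have equal degrees in
\(d_+\) and \(d_-\), and it annihilates the others.  In particular its range
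consists of symmetric tensors.

The kernel
\(T(n_1,n_2;n_3,n_4)=\langle e_{n_3}\otimes e_{n_4},
\Pi(e_{n_1}\otimes e_{n_2})\rangle\) is real and vanishes unless
\(n_1+n_2=n_3+n_4\).  It is symmetric within each pair and under exchange of
the pairs.  For \(g=\sum_{n\in\Gamma}c_ne_n\), the equation of motion is
\begin{equation}
 \ii\dot c=\cT(c,c,\bar c),\qquad
 \cT(a,a',a'')_n=\sum_{n_1,n_2,n_3\in\Gamma}
 T(n_1,n_2;n_3,n)\,a_{n_1}a'_{n_2}a''_{n_3}.
 \label{eq:flow}
\end{equation}
The CR equation has \(\Gamma=\mathbb Z_{\ge0}^2\), and the LLL equation has
\(\Gamma=\mathbb Z_{\ge0}\times\{0\}\).  We treat both at once.  In the LLL
case all second components are zero, and every mention of \(z_-\),
\(\partial_-\), or the index \((0,2)\) is to be omitted.

Write \(T_n=T(n,n;n,n)\).  When \(j\ne0\) and \(n\pm j\in\Gamma\), put
\begin{equation}
 \mu_j(n)=\frac{2T(n,n+j;n,n+j)}{T_n}-1,
 \qquad
 \nu_j(n)=\frac{T(n,n;n+j,n-j)}{T_n}.
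 \label{eq:munu}
\end{equation}
Finally let \(B(m,m')=2^{-m-m'}\binom{m+m'}{m}\) and \(a_m=B(m,m)\), so that
\(a_m\sim(\pi m)^{-1/2}\).

\begin{lemma}[Kernel estimates]
\label{lem:kernel}
Let \(n=(N,M)\) and \(S=n_1+n_2\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has \(|T|\le1\) and
\[
 |T(n_1,n_2;n_3,n_4)|\le(1+S^+)^{S^-}
 \sqrt{B(n_1^+,n_2^+)B(n_3^+,n_4^+)}.
\]
If \(S^-=0\) and \(n_3+n_4=S\), then \(T\) equals the square root.
\item One has \(T_n\ge a_Na_M\) and
\(T(n,n;2n,0)\ge2^{-N-M}\sqrt{a_Na_M}\).
\item For fixed offsets with \(j_1+j_2=j_3+j_4\),
\[
 \lim_{M\to\infty}\lim_{N\to\infty}
 \frac{T(n+j_1,n+j_2;n+j_3,n+j_4)}{T_n}=1.
\]
\item For \(j\in\{(2,0),(0,2)\}\) and every sufficiently large \(M\), the
quantity \(\nu_j^2-\mu_j\mu_{-j}\) is a nonzero rational function of \(N\).
\end{enumerate}
In the LLL case, \textup{(iii)} and \textup{(iv)} hold with \(M=0\) and no
limit in \(M\).
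\end{lemma}

The last sentence of part~(i) gives, at \(n=j=(2,0)\),
\begin{equation}
 \mu_j=\tfrac14,\qquad \mu_{-j}=\tfrac13,\qquad \nu_j^2=\tfrac16.
 \label{eq:mode-two}
\end{equation}

\subsection{Symmetries and the known conserved quantities}

We regard \(c_n\), \(\bar c_n\), and \(\tau=-\ii t\) as independent variables.
A \emph{series} is a formal sum of monomials in these variables, of bounded
degree.  The word \emph{degree}, used without qualification, refers to
\((c,\bar c)\).  The \emph{weight} of a monomial is the sum of its unbarred
indices minus the sum of its barred indices.  Define derivations by
\begin{equation}
 Xc=\cT(c,c,\bar c),\qquad X\bar c=-\cT(\bar c,\bar c,c),\qquad
 X\tau=0,\qquad D=\partial_\tau+X.
 \label{eq:X}
\end{equation}
They preserve weight.  A coefficient of \(XI\) is a sum of boundedly many
terms, since one chooses three factors of the monomial and these determine
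the fourth index of the vertex.  The involution \(c\leftrightarrow\bar c\),
\(\tau\mapsto-\tau\) changes \(X\) and \(D\) only by a sign.

Let
\begin{equation}
 \fg=\Span\{1,\ z_\pm,\ \partial_\pm,\ z_+\partial_+,\ z_-\partial_-,\
 z_+z_-,\ \partial_+\partial_-\}.
 \label{eq:algebra}
\end{equation}
This Lie algebra has dimension nine for CR and four for LLL.  Operators are
identified with their matrices in the basis \(e_n\), so that
\(z_\pm^\tp=\partial_\pm\).  For \(L\in\fg\) put
\[
 Q_L=\bar c\cdot Lc,\qquad \delta_Lc=Lc,\qquad \delta_L\bar c=-L^\tp\bar c.
\]
In the variables \((s,d)\) one sees that \(L\otimes1+1\otimes L\) commutes
with \(\Pi\).  Therefore
\[
 XQ_L=0,\qquad \delta_LH=0,\qquad [\delta_L,X]=0,\qquad
 \delta_LQ_{L'}=Q_{[L',L]}.
\]
The \(Q_L\) span the charges named in the introduction, and \(Q_1\) is the
mass.  By the \emph{generators} we mean \(H\) and the \(Q_L\) with \(L\) in
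the basis \eqref{eq:algebra}.  The letter \(f\) always denotes a monomial in
the generators.

\subsection{Main classification theorem}

For \(\sigma\ge0\), let \(\cH^\sigma\) be the space with squared norm
\(\sum(1+|n|)^\sigma|c_n|^2\).  A \(C^1\) function on a ball about the origin
of the real Hilbert space \(\cH^\sigma\) is a \emph{first integral} if its
derivative along \eqref{eq:flow} vanishes at every finitely supported point
of the ball.  At such points the vector field is also finitely supported.

\begin{theorem}[Completeness of the known conservation laws]
\label{thm:main}
Consider the CR equation or the LLL equation, and let \(\sigma\ge0\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every continuous polynomial first integral on \(\cH^\sigma\) is a
polynomial in the generators.  The generators are algebraically independent.
\item Every homogeneous Taylor term at the origin of a \(C^\infty\) first
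integral is a polynomial in the generators.  If the integral is real
analytic, then near the origin it takes equal values at any two points of
\(\cH^{\max(\sigma,1)}\) at which the generators agree.
\end{enumerate}
\end{theorem}

\section{Separated clusters of modes}
\label{sec:clusters}

\subsection{Asymptotic integrals}

The induction produces integrals that are conserved only up to very small
errors, and that may depend polynomially on time.  We therefore prove a
statement that includes them.

Fix a nonprincipal ultrafilter on the positive integers \(R\).  An inequality
between sequences is required to hold on a set belonging to the ultrafilter;
this is the case if it holds for all large \(R\).  A complex sequence
\((\alpha_R)\) is \emph{moderate} if \(|\alpha_R|\le\exp(R^\delta)\) for every
\(\delta>0\).  It is \emph{negligible} if \(|\alpha_R|\le\exp(-R^\delta)\) for
some \(\delta>0\).  A moderate sequence that is not negligible has a moderate
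inverse.  Hence the moderate sequences modulo the negligible ones form a
field \(\F\supset\C\).  We write \(\alpha\lesssim\beta\) if \(\alpha/\beta\)
is moderate, and we let \(\cA\) be the algebra of polynomials in the
generators over \(\F\).

An \emph{asymptotic integral} is a sequence of complex series \(I=(I_R)\), of
one fixed weight and of bounded degree in \((\tau,c,\bar c)\), with the
following property for some \(\kappa>0\).  Over the monomials whose indices
satisfy \(|n|\le R^\kappa\), the largest coefficient of \(I_R\) is moderate
and the largest coefficient of \(DI_R\) is negligible.  Taking the class of
each coefficient gives a series over \(\F\), which we also call \(I\).  The
involution and the derivations \(\delta_L\), for \(L\) in the basis
\eqref{eq:algebra}, send asymptotic integrals to asymptotic integrals.

\begin{theorem}[Asymptotic form of the classification]
\label{thm:asymptotic}
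The series over \(\F\) defined by an asymptotic integral belongs to \(\cA\).
\end{theorem}

\subsection{Clusters and mixed vertices}

Fix an asymptotic integral \(I\).  Decrease \(\kappa\) so that the
coefficients of \(DI_R\) in the definition are at most \(\exp(-R^\kappa)\).
Put \(N=\lfloor R^{\kappa/2}\rfloor\) and \(\bN=(N,M)\).  For LLL take
\(M=0\).  For CR let \(M\le\log N\) tend to infinity slowly.  By
Lemma~\ref{lem:kernel}(iii)--(iv) and a diagonal choice of \(M\), we may
assume that
\begin{align}
 &\mu_j(x\bN)\to1,\quad \nu_j(x\bN)\to1
 &&\text{for all fixed }x\ge1,\ j\ne0,
 \label{eq:flat}\\
 &(\nu_j^2-\mu_j\mu_{-j})(x\bN)\ne0\ \text{ in }\F
 &&\text{for }x\in\{1,2\},\ \pm j\in\{(2,0),(0,2)\}.
 \label{eq:nondegenerate}
\end{align}

For an integer \(x\ge0\), \emph{cluster \(x\)} consists of the variables
\(v_{x,j}=c_{x\bN+j}\) and \(\bar v_{x,j}\), with offsets \(j\) independent of
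\(R\).  Here \(j\in\Gamma\) if \(x=0\), and \(j\in\Gamma-\Gamma\) if
\(x\ge1\).  We call \(x\) the \emph{label} of these variables.  For
\(x\ge1\) put
\[
 b_x=v_{x,0},\qquad J_x=b_x\bar b_x,\qquad \Omega_x=T_{x\bN}J_x,
\]
and call the other variables of the cluster \emph{sidebands}.  By
Lemma~\ref{lem:kernel}(ii), \(T_{x\bN}\) is invertible in \(\F\).

A \emph{pattern} is a fixed monomial \(m\) in \(\tau\) and the cluster
variables.  Its coefficient \(I[m]\) is moderate, and \(|(DI)[m]|\le
e^{-N^2}\).  The \emph{charge} \(q_x\) of a pattern is the number of its
unbarred factors minus the number of its barred factors in cluster \(x\).
Its \emph{outer charge} is \(\sum_{x\ge1}q_x\).

The labels of a vertex satisfy \(x_1+x_2=x_3+x_4\).  The vertex is
\emph{mixed} if they are not all equal.  Accordingly
\begin{equation}
 D=D_0+\sum_{x\ge1}X_x+X_{\rm mix},
 \label{eq:split}
\end{equation}
where \(D_0\) is \(D\) acting on \(\tau\) and cluster \(0\) alone, and \(X_x\)
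contains the vertices inside cluster \(x\).  Only \(X_{\rm mix}\) changes
charges.

The prefactor in Lemma~\ref{lem:kernel}(i) is \(\exp O(\log^2N)\), hence
moderate.  The binomial bound
\(B(m,m')\le\exp\bigl(-(m-m')^2/(2m+2m')\bigr)\) gives, for a mixed vertex,
\begin{equation}
 |T|\lesssim
 \exp\Bigl(-N\,\frac{(x_1-x_2)^2+(x_3-x_4)^2}{4(x_1+x_2)}\Bigr).
 \label{eq:mixed}
\end{equation}
Since \(B(xN+O(1),O(1))\lesssim2^{-xN}\), we also have
\begin{equation}
 |T|\lesssim2^{-N(x_1+x_2)/2}\qquad\text{if one label is }0.
 \label{eq:low-leg}
\end{equation}
A vertex changes the outer charge only if its two pairs contain different
numbers of zero labels.  This requires \(x_1+x_2\ge2\), so such a vertex is
\(\lesssim2^{-N}\).  If \(x_1+x_2=2\), its pairs of labels are \(\{1,1\}\) and
\(\{2,0\}\).

\subsection{Coefficients with nonzero charge}

\begin{lemma}[Inversion in one cluster]
\label{lem:inversion}
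Let \(G\) be a series in the variables of a cluster \(x\ge1\), with fixed
degree and fixed charge \(q\ne0\).  Each coefficient of \(G\) is a linear
combination, with moderate factors independent of \(G\), of the coefficients
of \(X_xG\) at finitely many patterns.
\end{lemma}

\begin{proof}
Drop the subscript \(x\).  Modulo terms with at least two sideband factors,
\begin{equation}
 X_xb=T_{x\bN}\,b^2\bar b,\qquad
 X_xv_j=T_{x\bN}\bigl[(1+\mu_j)\,b\bar b\,v_j+\nu_j\,b^2\bar v_{-j}\bigr].
 \label{eq:linearization}
\end{equation}
Thus \(X_x\) never lowers the number of sideband factors.  Since the degree
and the charge are fixed, no information is lost by setting \(b=\bar b=1\).
The part of \(X_x\) that preserves the number of sideband factors then
becomes \(T_{x\bN}(q+\mathcal L)\), where \(\mathcal L\) is the derivation
\[
 \mathcal Lv_j=\mu_jv_j+\nu_j\bar v_{-j},\qquad
 \mathcal L\bar v_{-j}=-\nu_jv_j-\mu_{-j}\bar v_{-j}.
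\]
It preserves the degree in each pair \((v_j,\bar v_{-j})\), so it splits into
finite-dimensional blocks.  By \eqref{eq:flat}, each block converges to a
nilpotent matrix.  Hence \(q+\mathcal L\) has a bounded inverse on each block
for large \(R\).  A coefficient of \(G\) is therefore a moderate combination
of finitely many coefficients of \(X_xG\) and finitely many coefficients of
\(G\) with fewer sideband factors.  Induction on the number of sideband
factors finishes the proof.
\end{proof}

\begin{lemma}[Cost of outer charge]
\label{lem:charged}
If a pattern \(m\) has nonzero outer charge, then
\begin{equation}
 \boxed{|I[m]|\lesssim2^{-N}.}
 \label{eq:charged}
\end{equation}
\end{lemma}

\begin{proof}
Choose \(x\ge1\) with \(q_x\ne0\).  Lemma~\ref{lem:inversion} expresses
\(I[m]\) through finitely many coefficients of \(X_xI\).  The corresponding
patterns have the same charges and labels as \(m\), and two more factors in
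cluster \(x\).  By \eqref{eq:split},
\[
 X_xI=DI-D_0I-\sum_{y\ge1,\ y\ne x}X_yI-X_{\rm mix}I.
\]
The operators \(D_0\) and \(X_y\) do not act on cluster \(x\).  They
contribute coefficients of \(I\) with the same charges, no new labels, and
degree in cluster \(x\) larger by two than that of \(m\).  We treat these
coefficients in the same way.  Since \(I\) has bounded degree, the process
ends and gives a finite sum
\begin{equation}
 |I[m]|\lesssim e^{-N^2}+\sum|T|\,|I[m']|.
 \label{eq:recursion}
\end{equation}
In each term \(T\) is a mixed vertex, three of whose labels occur in \(m\).
The pattern \(m'\) uses only the labels of \(m\) and the fourth label of the
vertex.  Its charges differ from those of \(m\) only through that vertex.

Apply \eqref{eq:recursion} again to every \(m'\) with nonzero outer charge.
This produces a finitely branching tree.  Along a branch, let \(h_k\ge1\) be
the largest label in the first \(k\) patterns.  By \eqref{eq:mixed}, the
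vertex used at step \(k\) is \(\lesssim e^{-N\gamma_k}\), where
\[
 \gamma_k=\frac{\max(1,\,h_{k+1}-h_k)}{8h_k}.
\]
On an infinite branch \(\sum\gamma_k=\infty\).  This is clear if \(h_k\) is
bounded, and otherwise it follows from \(8\gamma_k\ge\log(h_{k+1}/h_k)\).

Stop a branch as soon as \(\sum\gamma_k\ge\log2\) or the outer charge becomes
zero.  By K\"onig's lemma the stopped tree is finite.  In the first case the
product of the vertices on the branch is \(\lesssim2^{-N}\).  In the second
case the last vertex changed the outer charge, so it is \(\lesssim2^{-N}\) by
itself.  The coefficient of \(I\) at the end of each branch is moderate, and
\eqref{eq:charged} follows.
\end{proof}

\subsection{Independence of the generators}

A \emph{tree} is a sequence-valued polynomial obtained from \(c\) and
\(\bar c\) by finitely many applications of \(\cT\) and of differential
operators in \(z\) with complex polynomial coefficients.  For example,
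\(X^kc\) and \(X^k\bar c\) are sums of trees.

\begin{lemma}[Separation of generators from trees]
\label{lem:independence}
Suppose that \(\sum_ffZ_f=0\), where the sum is finite and each \(Z_f\) is an
\(\F\)-linear combination of components of trees.  Then every \(Z_f\)
vanishes.
\end{lemma}

\begin{proof}
Expanding the finitely many scalars in a basis over \(\C\), we may assume that
they are complex.  Fix a finitely supported pair \(u=(c,\bar c)\).  Let \(v\)
be a pair with fixed complex values at finitely many offsets of cluster \(1\).

By \eqref{eq:mixed} and induction on its construction, a tree evaluated at
\(u+v\) is the sum of its value at \(u\), finitely many moderate entries in
cluster \(1\), and finitely many negligible entries.  Hence
\(Z_f(u+v)=Z_f(u)\) in \(\F\).  If \(\bm y\) is the list of generators, then
likewise \(\bm y(u+v)=\bm y(u)+\bm y(v)\) in \(\F\).  The complex polynomial
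\(P=\sum_fZ_f(u)f\) therefore satisfies \(P(\bm y(u)+\bm y(v))=0\) for all
\(v\).  It suffices to show that the components of \(\bm y(v)\) are
algebraically independent over \(\F\).

Put \(V=\sum v_{1,j}e^{\ii j\cdot\theta}\) and
\(\bar V=\sum\bar v_{1,j}e^{-\ii j\cdot\theta}\).  Subtract \(NQ_1\) from
\(Q_{z_+\partial_+}\) and \(MQ_1\) from \(Q_{z_-\partial_-}\).  Divide the
charges of nonzero weight by \(\sqrt N\), \(\sqrt M\), or \(\sqrt{NM}\) as
appropriate, and divide \(H\) by \(T_{\bN}\).  This change is invertible over
\(\F\).  Choose \(M\) so slowly increasing that all the ratios in
Lemma~\ref{lem:kernel}(iii) tend to one.  The gradients of the new generators
with respect to \(\bar v\) then converge to the Fourier coefficients of
\[
 e^{\ii l\cdot\theta}V\quad
 \bigl(l=0,\ \pm(1,0),\ \pm(0,1),\ \pm(1,1)\bigr),\qquad
 -\ii\partial_{\theta_\pm}V,\qquad V^2\bar V.
\]
These functions are linearly independent for
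\(V=1+e^{10\ii\theta_+}+e^{10\ii\theta_-}\) and \(\bar V=e^{100\ii\theta_+}\);
for LLL, omit the last term of \(V\).  Some maximal minor of the Jacobian thus
has a nonzero limit, and so it is nonzero in \(\F\).  The Jacobian criterion
gives algebraic independence.
\end{proof}

The series \(X^k\bar c_j\) are nonzero, as evaluation at the single mode \(j\)
shows.  Different pairs \((k,j)\) have different degrees or weights.  By
Lemma~\ref{lem:independence}, the series
\begin{equation}
 \tau^if\,X^k\bar c_j,\qquad i,k\ge0,\quad j\in\Gamma,
 \label{eq:basis}
\end{equation}
are therefore linearly independent over \(\F\).  In particular the generators
are algebraically independent.  Let \(\cM\) be the span of \eqref{eq:basis}.
It is stable under \(D\) and under every \(\delta_L\).

\section{Zakharov--Schulman condition on the dominant channel}
\label{sec:ZS}

Throughout this section we assume that Theorem~\ref{thm:asymptotic} holds in
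degrees less than \(p\), and that \(I\) has degree at most \(p\).

\subsection{Neutral coefficients}

Let \(F\) be the part of \(I\) that is a series in \(\tau\), cluster \(0\), and
the actions \(J=(J_1,J_2)\).  Thus \(F=I\) at \(J=0\).  For \(x\in\{1,2\}\) and
\(j\ne0\), define series \(A_{x,j}\) and \(A'_{x,j}\) in the same variables by
writing the corresponding part of \(I\) as
\[
 v_{x,j}\bar b_x\,A_{x,j}+\bar v_{x,-j}b_x\,A'_{x,j}.
\]
Put also \(A_{x,0}=A'_{x,0}=\partial F/\partial J_x\).  All these series are
polynomial in \(J\).

\begin{lemma}[Neutral coefficients are known]
\label{lem:neutral}
Over \(\F\), one has \(F-I\in\cA[J]\) and \(A_{x,j},A'_{x,j}\in\cA[\tau,J]\).
Moreover \(A_{x,j}=A'_{x,j}=0\) if \(\pm j\in\{(2,0),(0,2)\}\).
\end{lemma}

\begin{proof}
In this proof, enlarge cluster \(0\) to all indices with \(|n|\le N/2\), and
take coefficients of \(DI\) only at monomials whose indices in that cluster
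are at most \(\sqrt N\).  The mixed vertices that occur are bounded by
\(\exp(O(\sqrt N\log N)-c_0N)\) with \(c_0>0\), by Lemma~\ref{lem:kernel}(i).
They are thus uniformly negligible.

On the patterns that define \(F\), the operators \(X_1,X_2\) contribute
nothing, because a single mode conserves its action.  Hence \(D_0F\) is
uniformly negligible.  Each coefficient of a nonconstant monomial in \(J\) is
then an asymptotic integral of degree at most \(p-2\), and so belongs to
\(\cA\).

For \(j\ne0\), let \(\bm A\) be the column with entries \(A_{x,j}\) and
\(A'_{x,j}\).  By \eqref{eq:linearization}, and up to uniformly negligible
errors,
\begin{equation}
 (D_0+\Omega_x\bm L)\bm A=0,\qquad
 \bm L=\begin{pmatrix}\mu_j&-\nu_j\\ \nu_j&-\mu_{-j}\end{pmatrix}.
 \label{eq:sideband}
\end{equation}
Expand \(e^{\tau\Omega_x\bm L}\bm A\) as a formal power series in \(J\).  Each
coefficient is polynomial in \(\tau\), and its two entries are asymptotic
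integrals of degree at most \(p-2\).  They belong to \(\cA\).  Multiplying by
\(e^{-\tau\Omega_x\bm L}\) shows that the coefficients of \(\bm A\) belong to
\(\cA[\tau]\).

Finally, \eqref{eq:sideband} shows that \(\bm L\) annihilates the leading
coefficient of \(\bm A\) as a polynomial in \(J_x\).  For the exceptional
offsets, \(\bm L\) is invertible by \eqref{eq:nondegenerate}, so \(\bm A=0\).
\end{proof}

\subsection{The dominant contraction and the negligible remainder}

Put \(\eps=T(\bN,\bN;2\bN,0)\).  Lemma~\ref{lem:kernel}(ii) and
\eqref{eq:low-leg} give
\[
 \eps\lesssim2^{-N}\lesssim\eps .
\]
Let \(\eps\,b_1^2\bar b_2\,G\) be the part of \(I\) that equals
\(b_1^2\bar b_2\) times a series in \(\tau\), cluster \(0\), and \(J\).  These
patterns have outer charge one.  By Lemma~\ref{lem:charged}, \(G\) has
moderate coefficients, and so defines a series over \(\F\).

\begin{lemma}[Homological equation]
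\label{lem:homological}
There are scalars \(\alpha_j,\alpha'_j\in\F\) such that
\begin{equation}
 \boxed{
 (D_0+2\Omega_1-\Omega_2)G+W=0,\qquad
 W=\frac{\partial F}{\partial c_0}
 +\sum_{j\in\Gamma}\bar c_j\bigl(\alpha_jA_{2,-j}-\alpha'_jA'_{1,-j}\bigr).}
 \label{eq:homological}
\end{equation}
\end{lemma}

\begin{proof}
Take the coefficients of \(DI\) at the patterns just described, and divide by
\(\eps\).  The result is negligible.  These patterns have
\((q_1,q_2)=(2,-1)\), and Table~\ref{tab:sectors} lists all the contributions.
Its sizes follow from \eqref{eq:mixed}, \eqref{eq:low-leg}, and
Lemma~\ref{lem:charged}.

\begin{table}[htbp]
\centering
\small
\begin{tabularx}{\textwidth}{@{}YYl@{}}
\toprule
Operator or vertex & Pattern of \(I\) on which it acts & Bound\\
\midrule
\(D_0\), \(X_1\), \(X_2\) & A pattern of \(b_1^2\bar b_2G\) & \(2^{-N}\)\\
Labels \(\{1,1\}\), \(\{2,0\}\) & \((q_1,q_2)=(0,0)\) & \(2^{-N}\)\\
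Labels \(\{1,1\}\), \(\{2,0\}\) & \((q_1,q_2)=(4,-2)\) & \(2^{-2N}\)\\
Any other vertex that changes the outer charge & Any & \(2^{-3N/2}\)\\
A mixed vertex that preserves the outer charge & Outer charge one
 & \(e^{-\gamma N}2^{-N}\), \(\gamma>0\)\\
\bottomrule
\end{tabularx}
\caption{Contributions to the conservation identity at charges \((2,-1)\),
with bounds up to moderate factors.}
\label{tab:sectors}
\end{table}

After division by \(\eps\), only the first two rows survive in \(\F\).  The
first gives \((D_0+2\Omega_1-\Omega_2)G\).  In the second, three legs of the
vertex belong to the pattern, so those in clusters \(1\) and \(2\) are central
modes.  The fourth leg lies in cluster \(0\), \(2\), or \(1\).  The
corresponding terms of the vector field are
\begin{align*}
 &\eps\,b_1^2\bar b_2 &&\text{in }Xc_0,\\
 &T(\bN,\bN;j,2\bN-j)\,b_1^2\bar c_j &&\text{in }Xv_{2,-j},\\
 &-2T(2\bN,j;\bN,\bN+j)\,b_1\bar b_2\bar c_j &&\text{in }X\bar v_{1,j}.
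\end{align*}
They multiply \(\partial F/\partial c_0\), \(\bar b_2A_{2,-j}\), and
\(b_1A'_{1,-j}\), respectively.  The ratios of their coefficients to \(\eps\)
are moderate by \eqref{eq:low-leg}.  This gives \(W\).
\end{proof}

\paragraph{Example.}
For \(I=H\) one has \(G=\bar c_0\) and
\(W=-X\bar c_0+(\Omega_2-2\Omega_1)\bar c_0\), in agreement with
\eqref{eq:homological}.

\subsection{Solvability and the form of the gradient}

Set \(\Omega_1=0\), and write \(G=\sum\Omega_2^kG_k\) and
\(W=\sum\Omega_2^kW_k\).  Both sums are finite.  The coefficients are series
in \(\tau\) and cluster \(0\), on which \(D_0=D\).  Equation
\eqref{eq:homological} reads \(W_k=G_{k-1}-DG_k\), with \(G_{-1}=0\).  It
follows that
\begin{equation}
 \boxed{\sum_{k\ge0}D^kW_k=0.}
 \label{eq:ZS}
\end{equation}
This is the form taken here by the Zakharov--Schulman condition.  The source
\(W\) vanishes when \(\Omega_2\) equals the frequency of the low-mode state,
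which is the operator \(D\).

\begin{lemma}[Derivative in the ground mode]
\label{lem:ground}
The series \(\partial I/\partial c_0\) belongs to \(\cM\).  Its expansion in
the basis \eqref{eq:basis} has no term with \(j=(2,0)\) or \(j=(0,2)\).
\end{lemma}

\begin{proof}
Let \(\cM'\) be the span of the basis elements with
\(j\notin\{(2,0),(0,2)\}\).  It is stable under \(D\).  We have
\(\partial H/\partial c_0=-X\bar c_0\), while \(\partial Q_L/\partial c_0\) is
a combination of the \(\bar c_j\) with \(j^\pm\le1\).  Hence
\(\partial_{c_0}\cA\subset\cM'\).

The sum over \(j\) in \eqref{eq:homological} is finite.  Indeed, the weights
of \(A_{2,-j}\) and \(A'_{1,-j}\) differ from that of \(I\) by \(j\), and
elements of \(\cA\) of bounded degree have bounded weight.
Lemma~\ref{lem:neutral} now shows that \(W_0-\partial I/\partial c_0\) and all
\(W_k\) with \(k\ge1\) belong to \(\cM'\).  The claim follows from
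\eqref{eq:ZS}.
\end{proof}

A derivation \(Y\) with \(Y\tau=0\) is of \emph{type \(k\)} if
\begin{equation}
 Yc=LX^kc,\qquad Y\bar c=L'X^k\bar c,
 \label{eq:type}
\end{equation}
where \(L,L'\) are differential operators in \(z\) with polynomial
coefficients.  The \emph{symbol} of \(\sum p_{\alpha\beta}z^\alpha
\partial^\beta\) is \(\sum p_{\alpha\beta}z^\alpha\zeta^\beta\).  Up to sign,
commutators with \(\partial_\pm\) and \(z_\pm\) differentiate the symbol in
\(z_\pm\) and \(\zeta_\pm\), respectively.  Transposition exchanges \(z\) and
\(\zeta\).

\begin{lemma}[Form of the Hamiltonian vector field]
\label{lem:gradient}
Define \(Y_I\) by \(Y_Ic_n=\partial I/\partial\bar c_n\) and
\(Y_I\bar c_n=-\partial I/\partial c_n\).  Then \(Y_I\) is a finite sum of
terms \(\tau^ifY\), where each \(Y\) has the form \eqref{eq:type} over \(\F\).
\end{lemma}

\begin{proof}
Write \(\nabla I=(\partial I/\partial c_n)_n\).  For \(L\in\fg\),
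\begin{equation}
 \nabla(\delta_LI)=\delta_L\nabla I+L^\tp\nabla I.
 \label{eq:commutation}
\end{equation}
Lemma~\ref{lem:ground} applies to every asymptotic integral of degree at most
\(p\).  Using \eqref{eq:commutation} with \(L=z_\pm\) and induction on
\(|n|\), we obtain \(\partial I/\partial c_n\in\cM\) for all such integrals
and all \(n\).  Thus
\[
 \nabla I=\sum_{i,f,k}\tau^if\,\Lambda_{i,f,k}X^k\bar c
\]
with uniquely determined matrices \(\Lambda_{i,f,k}\).  The sum is finite
because \(I\) has bounded degree.  Since \(I\) has a fixed weight, each matrix
shifts indices by a fixed vector.  It therefore has a unique expansion
\(\sum p_{\alpha\beta}z^\alpha\partial^\beta\) with \(\alpha-\beta\) fixed.  A
priori this expansion may be infinite.

Let \(\mathcal W\) be the span of the matrices obtained in this way from all
asymptotic integrals of degree at most \(p\).  By \eqref{eq:commutation},
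\[
 \nabla(\delta_LI)=\sum_{i,f,k}\tau^i
 \bigl((\delta_Lf)\Lambda_{i,f,k}+f\,[L^\tp,\Lambda_{i,f,k}]\bigr)X^k\bar c .
\]
Since \(\delta_Lf\in\cA\), comparison of coefficients gives
\([L^\tp,\Lambda_{i,f,k}]\in\mathcal W\).  The symbols of elements of
\(\mathcal W\) are consequently stable under differentiation.

The matrix entry \(\Lambda_{0j}\) is a nonzero multiple of \(p_{0j}\).  By
Lemma~\ref{lem:ground}, no symbol of an element of \(\mathcal W\) contains the
monomial \(\zeta_+^2\) or \(\zeta_-^2\).  By differentiation, none contains a
monomial divisible by either of them.  Hence \(\beta^\pm\le1\), and each
expansion is finite.  The involution gives the corresponding statement for
\(\partial I/\partial\bar c\).
\end{proof}

\section{Additive symbols}
\label{sec:symbols}

It remains to decide which derivations of the form \eqref{eq:type} are
symmetries.  The conditions are linear with complex coefficients, so it is
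enough to work over \(\C\).  Let \(E\) be the Euler derivation, with \(Ec=c\),
\(E\bar c=\bar c\), and \(E\tau=0\).  Since \([E,X]=2X\), the scaling field
\(E+2\tau X\) commutes with \(D\).

\begin{theorem}[Symmetries built from time derivatives]
\label{thm:symbols}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \(Y\) be of type \(k\) and commute with \(X\).  If \(k=0\), then
\(Y=\delta_L\) with \(L\in\fg\).  If \(k=1\), then \(Y\) is a multiple of
\(X\).  If \(k\ge2\), then \(Y=0\).
\item Suppose that a finite sum of terms \(\tau^iY\), with each \(Y\) of the
form \eqref{eq:type}, commutes with \(D\).  Then it is a linear combination of
\(X\), \(E+2\tau X\), and the \(\delta_L\).
\end{enumerate}
\end{theorem}

\begin{proof}
For \(K\in\{z_\pm,\partial_\pm\}\), the commutator \([\delta_K,Y]\) is of type
\(k\) and commutes with \(X\).  Its operators are \([L,K]\) and
\(-[L',K^\tp]\).  If the larger of the degrees of the two symbols is positive,
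a suitable \(K\) lowers it by exactly one.  The components of \(Y\) of each
weight also commute with \(X\).  We shall use the fact that \(Y\), evaluated
along a solution of \(\mathrm d(c,\bar c)/\mathrm d\tau=X(c,\bar c)\), solves
the linearized equation.  Write \(e_m\) for \(e_{(m,0)}\), and let \(\eta\) be
a formal parameter with \(\eta^2=0\).

\smallskip\noindent\emph{Constant symbols.}
Let \(L=\lambda\) and \(L'=\lambda'\) be scalars.  Evaluating \([X,Y]c=0\) at
a single mode gives \(\lambda=2\lambda+(-1)^k\lambda'\), that is,
\begin{equation}
 \lambda'=-(-1)^k\lambda .
 \label{eq:constants}
\end{equation}

\smallskip\noindent\emph{The case \(k\ge2\).}
If \(Y\ne0\), repeated commutators and \eqref{eq:constants} reduce the problem
to constant symbols with \(\lambda=1\).  Put \(\Omega=T_{(2,0)}\) and consider
\[
 c=e^{\Omega\tau}\bigl(e_2+\eta\alpha e^{\rho\Omega\tau}e_4\bigr),\qquad
 \bar c=e^{-\Omega\tau}\bigl(e_2+\eta\beta e^{\rho\Omega\tau}e_0\bigr).
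\]
By \eqref{eq:mode-two}, this is a solution when
\(\rho\alpha=\alpha/4+\beta/\sqrt6\) and
\(\rho\beta=-\alpha/\sqrt6-\beta/3\).  A nontrivial solution exists precisely
when
\begin{equation}
 12\rho^2+\rho+1=0.
 \label{eq:rho}
\end{equation}
For each root, \((\alpha,\beta)\) is unique up to a factor, and
\(\alpha\beta\ne0\).

Along this solution, \(Y-\Omega^k\delta_1\) is of order \(\eta\).  Its two
sideband amplitudes are
\[
 \Omega^k\bigl[(1+\rho)^k-1\bigr]\alpha,\qquad
 \Omega^k\bigl[1-(1-\rho)^k\bigr]\beta .
\]
They solve the same eigenvalue problem as \((\alpha,\beta)\), and so are
proportional to it.  We obtain the additivity condition
\begin{equation}
 \boxed{(1+\rho)^k+(1-\rho)^k=2.}
 \label{eq:additivity}
\end{equation}
Thus \(\rho\) is a root of \(\sum_{i\ge1}\binom k{2i}\rho^{2i}\).  The leading
coefficient of this integer polynomial is \(1\) for even \(k\) and \(k\) for
odd \(k\), so it is odd.  The polynomial in \eqref{eq:rho} is primitive and
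irreducible, so by Gauss's lemma that coefficient is divisible by \(12\).
This contradiction shows that \(Y=0\).

\smallskip\noindent\emph{The case \(k=1\).}
By \eqref{eq:constants}, constant symbols give multiples of \(X\).  If there
is any other solution, there is one of degree exactly one and of a single
weight.  Using the involution and the exchange of \(+\) with \(-\), we may
assume that \(L=\lambda z_+\) and \(L'=\lambda'\partial_+\).

In the linearization at \(c=e^\tau e_0\), \(\bar c=e^{-\tau}e_0\), the mode
\(e_m\) with \(m\ge1\) is uncoupled and has exponent \(2B(0,m)=2^{1-m}\).
Along the solution
\[
 c=e^\tau e_0+\eta e^{\tau/2}e_2,\qquad \bar c=e^{-\tau}e_0,
\]
the field \(Y-\lambda\delta_{z_+}\) has the single component
\(-\frac{\sqrt3}2\lambda\eta e^{\tau/2}e_3\).  The exponent of \(e_3\) is
\(1/4\), so \(\lambda=0\).  A commutator with \(\delta_{\partial_+}\) and
\eqref{eq:constants} then give \(\lambda'=0\), a contradiction.

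\smallskip\noindent\emph{The case \(k=0\).}
Put \(L^{(2)}=L\otimes1+1\otimes L\) and \(K=L+L'^\tp\).  The equation
\([X,Y]c=0\) is
\begin{equation}
 (L^{(2)}-1\otimes K)\Pi=\Pi L^{(2)}.
 \label{eq:intertwining}
\end{equation}
Exchanging the tensor factors and subtracting gives
\((K\otimes1-1\otimes K)\Pi=0\).  Every homogeneous part of
\(e^{\zeta\cdot(z+z')}\) lies in the range of \(\Pi\).  Applying the last
identity to this function shows that the symbol of \(K\) is independent of
\(z\).  The equation \([X,Y]\bar c=0\) gives the same conclusion for
\(K^\tp\), so \(K\) is a scalar.  Multiplying \eqref{eq:intertwining} by
\(\Pi\) on both sides gives \(K=0\).  Hence \(L'=-L^\tp\), and \(L^{(2)}\)
commutes with \(\Pi\).

Let \(\varphi\) be the symbol of \(L\).  Applying \(L^{(2)}\) to
\(e^{\zeta\cdot(z+z')}\) shows that
\[
 \varphi\Bigl(\frac{s+d}{\sqrt2},\zeta\Bigr)
 +\varphi\Bigl(\frac{s-d}{\sqrt2},\zeta\Bigr)
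\]
lies in the range of \(\Pi\).  In its expansion at \(d=0\), the coefficients
of \(d_+^2\) and \(d_-^2\) must vanish.  Therefore
\(\partial_{z_\pm}^2\varphi=0\), and by transposition
\(\partial_{\zeta_\pm}^2\varphi=0\).  So \(\varphi\) has degree at most one in
each variable.  For LLL this already gives \(L\in\fg\).

For CR, suppose that \(\varphi\) contains a monomial divisible by
\(z_+\zeta_-\).  Differentiate in the other variables of that monomial, and
take the component with the weight of \(z_+\zeta_-\).  This shows that
\((z_+\partial_-)^{(2)}\) commutes with \(\Pi\).  But it sends \(d_+d_-\) to
\(d_+^2\), a contradiction.  The same argument excludes \(z_-\zeta_+\).  The
remaining monomials are exactly the symbols of the basis \eqref{eq:algebra}.
This proves~(i).

\smallskip\noindent\emph{Explicit dependence on time.}
By homogeneity, terms with different values of \(k-i\) satisfy separate
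equations.  Consider \(\sum_{i\le m}\tau^iY_i\) with \(k-i\) fixed and
\(Y_m\ne0\).  Then
\[
 [X,Y_m]=0,\qquad iY_i=-[X,Y_{i-1}]\quad(1\le i\le m).
\]
If \(i\ge1\) and \(Y_i\) is of type \(0\), then there is no term \(Y_{i-1}\),
and so \(Y_i=0\).  Suppose that \(m\ge1\).  By this observation and~(i),
\(Y_m\) is a multiple of \(X\).  Then \(Y_{m-1}\) is nonzero and of type
\(0\), which forces \(m=1\).  Subtracting a multiple of \(E+2\tau X\) reduces
the claim to~(i).
\end{proof}

\section{Proof of the classification and its consequences}
\label{sec:proof}

\subsection{Induction on the degree}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
In degree zero, \(I\) is a polynomial in \(\tau\) with \(\partial_\tau I=0\),
hence a constant.  Assume the theorem in degrees less than \(p\), and let
\(I\) have degree at most \(p\).

By Lemma~\ref{lem:gradient}, \(Y_I=\sum_ffY_f\), where each \(Y_f\) is a
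finite sum of terms \(\tau^iY\) with \(Y\) of the form \eqref{eq:type}.
Differentiating \(DI=0\) gives \([D,Y_I]=0\).  Since \(Df=0\), this says
\[
 \sum_ff\,[D,Y_f]=0.
\]
In each component of \([D,Y_f]\), the coefficient of each power of \(\tau\) is
a linear combination of components of trees.  Lemma~\ref{lem:independence}
gives \([D,Y_f]=0\) for every \(f\).  By Theorem~\ref{thm:symbols}(ii),
\begin{equation}
 Y_I=\sum_LP_L\delta_L+PX+P_*(E+2\tau X),\qquad P_L,P,P_*\in\cA,
 \label{eq:field}
\end{equation}
where \(L\) runs through the basis \eqref{eq:algebra}.

Every monomial of \(Y_Ic\) has one more unbarred factor than barred factors,
and the reverse holds for \(Y_I\bar c\).  Thus every monomial of \(I\) has
equally many factors of the two kinds, and
\[
 0=\delta_1I=-Y_IQ_1=-2P_*Q_1.
\]
Hence \(P_*=0\).  Euler's identity and \eqref{eq:field} now give
\[
 EI=\bar c\cdot Y_Ic-c\cdot Y_I\bar c=2\sum_LP_LQ_L+4PH\in\cA .
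\]
Every homogeneous part of \(I\) of positive degree therefore belongs to
\(\cA\).  The remaining part is a polynomial in \(\tau\) annihilated by \(D\),
so it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(I\) be a continuous polynomial first integral.  By polarization, its
coefficients are bounded by a fixed power of the largest index.  Conservation
at finitely supported points is the identity \(XI=0\) between series.  Each
component of \(I\) of fixed weight, regarded as a constant sequence, is
therefore an asymptotic integral.  By Theorem~\ref{thm:asymptotic} it belongs
to \(\cA\).  Applying a \(\C\)-linear projection \(\F\to\C\) shows that it is
a complex polynomial in the generators.  Such polynomials of bounded degree
have bounded weight, so only finitely many components are nonzero.  Algebraic
independence was proved after Lemma~\ref{lem:independence}.  This gives~(i).

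For~(ii), the vector field is homogeneous, so each homogeneous Taylor term of
a smooth first integral is a continuous polynomial first integral.  The
generators are continuous on \(\cH^1\), so the identities from~(i) extend by
density to \(\cH^{\max(\sigma,1)}\).  An analytic integral is the sum of its
Taylor terms near the origin, which proves the last assertion.
\end{proof}

\subsection{Integrals on \texorpdfstring{\(L^2\)}{L2} and the harmonic trap}

\begin{corollary}[Integrals on \(L^2\)]
\label{cor:L2}
For both equations, a first integral that is real analytic near the origin of
\(\cH^0\) is, near the origin, a function of the mass and the Hamiltonian.
\end{corollary}

\begin{proof}
Let \(\mathcal V\) be the space of polynomials in the generators that have
degree at most \(p\) and are bounded on the unit ball of \(\cH^0\).  By
Theorem~\ref{thm:main}, it suffices to show that
\(\mathcal V\subset\C[Q_1,H]\).  This finite-dimensional space is invariant
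under the unitary symmetry group, and hence under every \(\delta_L\).

Let \(u\) be finitely supported with norm less than one, and let \(a>0\).  As
\(N\to\infty\), the generators at \(u+\sqrt{a/N}\,e_{(N,0)}\) converge to
their values at \(u\), except that \(Q_{z_+\partial_+}\) is increased by
\(a\).  A bounded polynomial in \(a\) is constant.  So the elements of
\(\mathcal V\) do not depend on \(Q_{z_+\partial_+}\), nor, by symmetry, on
\(Q_{z_-\partial_-}\).

Let \(\mathfrak h\subset\fg\) be the smallest subspace such that
\(\mathcal V\subset\C[H,Q_L:L\in\mathfrak h]\).  It is an ideal, and its
elements have no \(z_\pm\partial_\pm\) components.  Commutators with
\(z_+z_-\) and \(\partial_+\partial_-\) then show that
\(\mathfrak h\subset\Span\{1,z_\pm,\partial_\pm\}\).  Phase-space translations
fix \(Q_1\) and \(H\), and add arbitrary complex multiples of \(Q_1\) to
\(Q_{z_\pm}=\overline{Q_{\partial_\pm}}\).  Boundedness excludes dependence on
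these charges as well.
\end{proof}

\begin{corollary}[Obstruction for the trapped Gross--Pitaevskii equation]
\label{cor:GP}
Let \(\sigma>1\), and let \(I\) be a \(C^\infty\) function near the origin of
\(\cH^\sigma\) that is conserved by
\[
 \ii u_t=(-\Delta+|y|^2)u+|u|^2u,\qquad y\in\R^2.
\]
The first nonzero Taylor term of \(I-I(0)\), if there is one, is a polynomial
in the ten CR generators.  In particular, there is no infinite family of such
integrals with algebraically independent leading terms.
\end{corollary}

\begin{proof}
Write the Hamiltonian as \(H_2+H_4\), and let \(I_m\) be the leading term.
On finite Hermite sums, \(\{I_m,H_2\}=0\) and
\(\{I_{m+2},H_2\}+\{I_m,H_4\}=0\).  The flow of \(H_2\) is periodic, and the
average of \(H_4\) over it is a positive multiple of \eqref{eq:Strichartz}
\cite{GHT}.  Averaging the second identity shows that \(I_m\) is a first
integral of the CR equation.  Theorem~\ref{thm:main}(i) applies.
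\end{proof}

\section{Discussion and conclusion}

The Hamiltonian and the charges of the symmetry group account for every
conservation law of the CR and LLL equations that is analytic near the origin
of a harmonic Sobolev space.  The explicit solutions of these equations are
therefore not explained by an analytic hierarchy.  In particular, no Lax pair
can supply further spectral invariants that are analytic there, as the Hankel
operator does for the cubic Szeg\H o equation.

The proof rests on the exponential decoupling of distant modes.  Moving mass
between the low modes and the distant clusters costs at least the factor
\(2^{-N}\), and only the channel \eqref{eq:channel} attains this cost.  The
polynomial growth allowed for the coefficients of an integral cannot
compensate for the gap between that channel and the others.

Theorem~\ref{thm:main} does not cover integrals that are singular at the
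origin or merely continuous.  For smooth integrals it determines only the
Taylor series, and it makes no assertion about ergodicity.  The argument also
does not apply to resonant systems whose couplings decay only algebraically,
such as the conformal flow considered in \cite{BBE}.

\appendix
\section{Derivation of the kernel estimates}
\label{app:kernel}

We prove Lemma~\ref{lem:kernel}.  In one complex variable, substituting
\(z=(s+d)/\sqrt2\) and \(z'=(s-d)/\sqrt2\) gives
\[
 \frac{z^mz'^{m'}}{\sqrt{m!\,m'!}}
 =\sum_{r=0}^{m+m'}U_r(m,m')\frac{s^{m+m'-r}d^r}{\sqrt{(m+m'-r)!\,r!}},
\]
where
\begin{equation}
 U_r(m,m')=\sqrt{\frac{B(m,m')}{\binom{m+m'}r}}\;k_r(m,m'),\qquad
 \sum_rk_r(m,m')w^r=(1+w)^m(1-w)^{m'}.
 \label{eq:U}
\end{equation}
We set \(U_r=0\) outside the range of summation.  The substitution is unitary,
so \(\sum_rU_r^2=1\).  The description of \(\Pi\) in
Section~\ref{sec:setting} gives, when \(n_1+n_2=n_3+n_4\),
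\begin{equation}
 \boxed{
 T(n_1,n_2;n_3,n_4)=\sum_r
 U_r(n_1^+,n_2^+)U_r(n_3^+,n_4^+)\,U_r(n_1^-,n_2^-)U_r(n_3^-,n_4^-).}
 \label{eq:T}
\end{equation}
Taking \(m'=m\) in \eqref{eq:U} gives
\begin{equation}
 U_{2l}(m,m)=(-1)^l\sqrt{a_la_{m-l}},\qquad U_{2l+1}(m,m)=0.
 \label{eq:diagonal}
\end{equation}

\paragraph{Part (i).}
The bound \(|T|\le1\) holds because \(\Pi\) is an orthogonal projection.
Since \(|k_r|\le\binom{m+m'}r\), we have \(U_r^2\le B\binom{m+m'}r\).  Use this
for the first two factors in \eqref{eq:T}, where \(r\le S^-\), and use the
Cauchy--Schwarz inequality for the last two.  If \(S^-=0\), only \(r=0\)
occurs, and \(U_0=\sqrt B\).

\paragraph{Part (ii).}
For \(T_n\), every term of \eqref{eq:T} is a square.  For \(T(n,n;2n,0)\), the
factors \(U_r(2N,0)\) and \(U_r(2M,0)\) are nonnegative, and the two signs
from \eqref{eq:diagonal} cancel.  In both cases the term \(r=0\) is the stated
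lower bound.

\paragraph{Part (iii).}
Fix \(M\) and let \(N\to\infty\).  For \(m,m'=N+O(1)\) and fixed \(l\),
\[
 B(m,m')\sim a_N,\qquad k_{2l}(m,m')\sim\frac{(-N)^l}{l!},\qquad
 k_{2l+1}(m,m')=O(N^l).
\]
Writing \(m_i=M+j_i^-\), we obtain
\begin{equation}
 \lim_{N\to\infty}\frac{T(n+j_1,n+j_2;n+j_3,n+j_4)}{a_N}
 =\sum_la_l\,U_{2l}(m_1,m_2)U_{2l}(m_3,m_4).
 \label{eq:first-limit}
\end{equation}
In the LLL case the right-hand side is \(1\), which proves the claim.

For CR, multiplication by \(z=(s+d)/\sqrt2\) gives the recurrence
\[
 \sqrt{2(m+1)}\,U_r(m+1,m')
 =\sqrt{m+m'+1-r}\,U_r(m,m')+\sqrt r\,U_{r-1}(m,m').
\]
The function \(U_{2l}\) is symmetric in its arguments.  We can therefore reach
\((m_1,m_2)\) from the diagonal in a bounded number of steps.  By
\eqref{eq:diagonal}, the second term of the recurrence must be used an even
number of times.  Uniformly for \(l\le M/2\), it follows that
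\[
 U_{2l}(m_1,m_2)=(-1)^l\sqrt{a_la_M}\,
 \Bigl(1+O\Bigl(\frac{l+1}M\Bigr)\Bigr),
\]
and the same holds for \((m_3,m_4)\).  The terms with \(l>M/2\) contribute
\(O(a_M)\), by the Cauchy--Schwarz inequality.  Since
\(a_l^2=(\pi l)^{-1}+O(l^{-2})\), the right-hand side of
\eqref{eq:first-limit} equals
\[
 a_M\bigl(\pi^{-1}\log M+O(1)\bigr).
\]
Its leading term does not depend on the offsets, which proves~(iii).

\paragraph{Part (iv).}
Put \(\Delta_j(N,M)=\nu_j^2-\mu_j\mu_{-j}\), for \(N\ge j^+\) and
\(M\ge j^-\).  Fix \(M\).  Each kernel in \eqref{eq:munu} is
\(\sqrt{B(n_1^+,n_2^+)B(n_3^+,n_4^+)}\) times a fixed linear combination of
\[
 \frac{k_r(n_1^+,n_2^+)\,k_r(n_3^+,n_4^+)}{\binom{S^+}r},\qquad r\le S^- .
\]
These are rational functions of \(N\).  At an integer \(N\ge j^+\) with
\(S^+<r\), the denominator has a simple zero and both factors in the numerator
vanish.  The rational function then takes the correct value zero.

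The square-root prefactor, divided by \(a_N\), is rational in \(N\) for the
kernels in \(T_n\) and \(\mu_{\pm j}\).  Its square is rational for the kernel
in \(\nu_j\).  Since \(T_n>0\), the function \(\Delta_j(\cdot,M)\) agrees with
one rational function at all integers \(N\ge j^+\).  By the symmetry of
\eqref{eq:T}, the same is true in \(M\) when \(N\) is fixed.

By \eqref{eq:mode-two} and that symmetry, \(\Delta_j(j^+,j^-)=1/12\) for both
offsets.  This proves the LLL statement.  For CR it shows that the rational
function \(\Delta_j(j^+,\cdot)\) is nonzero at all sufficiently large \(M\).
For each such \(M\), the rational function \(\Delta_j(\cdot,M)\) is not
identically zero.
\qed

\end{document}
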